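# A short proof of concentration breaking in optimal insulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Li and Li proved that a $C^2$ body other than a ball has a critical amount of insulating material. Above it, the insulator that maximizes the heat content covers the whole boundary. Below it, a set of positive area is left bare. We prove this in about a page, using the Cauchy–Schwarz inequality, dominated convergence and one test function. The proof uses no regularity of minimizers and does not quote Serrin's theorem. A further elementary argument gives the same result on Lipschitz domains.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain, with surface measure $\sigma$ and outer normal $\nu$. Put $P=\sigma(\partial\Omega)$ and $c=|\Omega|/P$. For $m>0$ and $v\in H^1(\Omega)$ let
$$E_m(v)=\int_\Omega|\nabla v|^2+\frac1m\Big(\int_{\partial\Omega}|v|\Big)^2 .$$
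We study the problem
$$\min\Big\{\frac{E_m(v)}{(\int_\Omega v)^2}\ :\ v\in H^1(\Omega),\ \int_\Omega v\ne0\Big\}.\tag{1}$$
Minimizers exist by the direct method. If $u$ is one, the optimal distribution of an insulator of total mass $m$ is proportional to $|u|$ on $\partial\Omega$ [2].

The value of $u$ at $p\in\partial\Omega$ means the limit of its averages over $\Omega\cap B_r(p)$ as $r\to0$. This limit exists and equals the trace $\sigma$-a.e. It is the ordinary boundary value whenever $u$ is continuous on $\overline\Omega$.

Let $w\in H^1(\Omega)$ be the weak solution of $-\Delta w=1$, $\partial_\nu w=-c$, normalized by $\int_{\partial\Omega}w=0$. That is,
$$\int_\Omega\nabla w\cdot\nabla v=\int_\Omega v-c\int_{\partial\Omega}v\qquad\text{for all }v\in H^1(\Omega).\tag{2}$$
It exists and is unique by the Riesz representation theorem, since the right side vanishes on constants. Set
$$\delta=-\operatorname*{ess\,inf}_{\partial\Omega}w\in[0,\infty],\qquad m_1=\frac{\delta P}{c}=\frac{\delta P^2}{|\Omega|},\qquad w_m=w+\frac{mc}{P}.$$

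**Theorem 1.**

(a) *If $m\ge m_1$, the minimizers of (1) are exactly the nonzero multiples of $w_m$, and $w_m\ge(m-m_1)c/P$ in $\Omega$. In particular, for $m>m_1$ every minimizer is bounded away from zero and vanishes nowhere on $\partial\Omega$.*

(b) *If $0<m<m_1$, every minimizer vanishes on a closed subset of $\partial\Omega$ of positive measure.*

(c) *The threshold $m_1$ is finite. It is positive unless $\Omega$ is a ball.*

### Previous results

For $C^2$ domains this is the concentration breaking theorem of Huang, Li and Li [8, Theorem 1.2], together with their formula for $m_1$ and the endpoint $m=m_1$. Their Theorem 3.2 treats Lipschitz domains, except for the positivity of $m_1$. Their proof has three stages:

1. They regularize the functional and apply the Neumann estimates of Fabes–Mendez–Mitrea, Geng–Shen and Kenig–Pipher. With a uniqueness theorem, this shows that minimizers are continuous up to the boundary.
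2. They derive an Euler–Lagrange system with a boundary inequality and compare it with the linear problem (2).
3. They quote Serrin's symmetry theorem [12] to obtain $m_1>0$.

I know of no other proof. Della Pietra and Oliva [3] treat an analogous problem with Robin conditions.

Positivity of $m_1$ on Lipschitz domains is equivalent to a weak form of Serrin's theorem, which was left open in [8, Question 7.1]. Figalli and Zhang [6] proved that form, for a larger class of sets, using geometric measure theory and Green functions. Dong and Zhang [5] reproved it using nontangential maximal function estimates, and Domingo-Pasarin and Ros-Oton [4] using free boundary regularity. Theorem 1 as a statement is therefore known.

### What is new

The contribution is the proof. Its main observation is that $E_m$ has a linear first variation at every function whose trace is nonzero *almost everywhere*. This is exactly what the negation of (b) provides, so stage 1 and the boundary inequality can be dropped. Minimality and uniqueness in (a) come together from one application of Cauchy–Schwarz. Positivity of $m_1$ comes from one test function in (2).

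Section 2 is a complete proof of [8, Theorem 1.2]. Beyond basic facts on Sobolev spaces and the Laplacian, it uses one textbook result about the *linear* problem (2):

> If $\Omega$ is $C^2$, then $w\in W^{2,p}(\Omega)$ for all $p<\infty$, and hence $w\in C^1(\overline\Omega)$ [7, Chapter 2].

Section 3 avoids this result too and covers Lipschitz domains. In doing so it proves Serrin's theorem on such domains without harmonic measure, maximal function estimates or free boundary theory. Section 4 is a supplement on the companion eigenvalue problem of [8] and is not used for Theorem 1.

The comparison function $w_m$ is from [8]. The test function in Step 3 combines Weinberger's $P$-function [13] with the Pohozaev multiplier. The weighted identity it produces goes back to Payne–Schaefer [11] and Magnanini–Poggesi [10].

## 2. The proof

Steps 1 and 2 hold on every Lipschitz domain. Equip $H^1(\Omega)$ with the inner product
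$$\langle u,v\rangle=\int_\Omega\nabla u\cdot\nabla v+\frac1m\int_{\partial\Omega}u\int_{\partial\Omega}v$$
and its norm $\|\cdot\|$. Since $\int_{\partial\Omega}w_m=mc$, equation (2) says that
$$\langle w_m,v\rangle=\int_\Omega v\qquad\text{for all }v\in H^1(\Omega).\tag{3}$$
By the definition of $m_1$, we have $w_m\ge0$ a.e. on $\partial\Omega$ if and only if $m\ge m_1$.

**Step 1: proof of (a).** By (3) and Cauchy–Schwarz,
$$\Big(\int_\Omega v\Big)^2\le\|w_m\|^2\|v\|^2\le\|w_m\|^2E_m(v).$$
The first inequality is an equality exactly for the multiples of $w_m$. If $m\ge m_1$, these have one sign on $\partial\Omega$, so the second inequality is an equality for them as well. Hence the nonzero multiples of $w_m$ are precisely the minimizers. The weak minimum principle gives $w\ge-\delta$ in $\Omega$, which is the stated lower bound for $w_m$.

**Step 2: proof of (b).** Suppose a minimizer $u$ is nonzero a.e. on $\partial\Omega$. Since $|u|$ is also a minimizer, we may assume $u\ge0$. For $v\in H^1(\Omega)$, the quotients $(|u+tv|-|u|)/t$ are dominated by $|v|$ and tend to $v$ a.e. on $\partial\Omega$ as $t\to0$. By dominated convergence,
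$$\frac{d}{dt}\Big|_{t=0}E_m(u+tv)=2\langle u,v\rangle.\tag{4}$$
Minimality now gives $\langle u,v\rangle=a\int_\Omega v$ for all $v$, where $a=E_m(u)/\int_\Omega u>0$. By (3), $u=aw_m$. Thus $w_m\ge0$, and so $m\ge m_1$.

Therefore, for $m<m_1$, the boundary zero set of every minimizer has positive measure. By inner regularity of $\sigma$, it contains a compact set of positive measure.

**Step 3: proof of (c) when $\Omega$ is $C^2$.** Here $w\in C^1(\overline\Omega)\cap H^2(\Omega)$, so $\delta<\infty$.

Suppose $\delta=0$. Since $w$ has boundary mean zero, $w=0$ on $\partial\Omega$. Hence $w>0$ in $\Omega$ and $\nabla w=-c\nu$ on $\partial\Omega$. Consider
$$f=|\nabla w|^2+\frac1n\,x\cdot\nabla w\ \in H^1(\Omega).$$
From $\Delta w=-1$ we get
$$\Delta f=2|D^2w|^2-\frac2n=2\Big|D^2w+\frac1nI\Big|^2\ge0.\tag{5}$$
Integration by parts gives $\int_\Omega|\nabla w|^2=\int_\Omega w=-\frac1n\int_\Omega x\cdot\nabla w$. Therefore
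$$\int_\Omega f=0,\qquad\int_{\partial\Omega}f=\int_{\partial\Omega}\Big(c^2-\frac cn\,x\cdot\nu\Big)=c^2P-c|\Omega|=0.\tag{6}$$
Taking $v=f$ in (2), we obtain
$$0=\int_\Omega\nabla w\cdot\nabla f=-\int_\Omega w\,\Delta f.$$
To justify the last equality, integrate by parts with the compactly supported function $(w-\varepsilon)^+$ in place of $w$, and let $\varepsilon\downarrow0$ using (5) and monotone convergence.

By (5), $D^2w=-I/n$. Since $\Omega$ is connected, $w=(R^2-|x-x_0|^2)/(2n)$ for some $x_0$ and $R>0$. Then $\Omega\subset B_R(x_0)$ and $\partial\Omega\subset\partial B_R(x_0)$, so $\Omega=B_R(x_0)$. ∎

This completes the proof of [8, Theorem 1.2].

## 3. Lipschitz domains

Only (c) remains to be proved. Below, $C$ denotes positive constants depending only on $\Omega$.

### 3.1. The threshold is finite

We use Stampacchia's truncation method. Take $k$ so large that $A_k=\{w<-k\}$ has measure at most $|\Omega|/2$, and put $v=(-w-k)^+$. Since $v$ vanishes on at least half of $\Omega$, the trace and Sobolev–Poincaré inequalities give
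$$\int_{\partial\Omega}v+\|v\|_{L^{n/(n-1)}(\Omega)}\le C\int_\Omega|\nabla v|.$$
By (2), $\int_\Omega|\nabla v|^2\le c\int_{\partial\Omega}v\le C\int_\Omega|\nabla v|$. Cauchy–Schwarz then gives $\int_\Omega|\nabla v|\le C|A_k|$, and Hölder's inequality gives
$$y(k):=\int_\Omega v\le C|A_k|^{1+1/n}.$$
The function $y$ is Lipschitz, with $y'(k)=-|A_k|$ a.e. Thus $(y^{1/(n+1)})'\le-1/C$ a.e. as long as $y>0$. So $y(k)=0$ for some finite $k$, and $\delta\le k$.

### 3.2. Boundary values of the gradient

Assume from now on that $\delta=0$. As before, $w\in H^1_0(\Omega)$ and $w>0$ in $\Omega$. Cover $\partial\Omega$ by finitely many charts. In each of them $\Omega$ lies above a Lipschitz graph, with upward unit vector $e$. We take each chart relatively compact in a larger one.

**Lemma 2.** *The gradient $\nabla w$ is bounded. In each chart, $\nabla w(p+te)\to-c\nu(p)$ as $t\downarrow0$ for a.e. $p\in\partial\Omega$.*

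*Proof.* This is the classical jump relation for the single layer potential. We need only the difference between the two sides of the boundary, so no singular integral appears.

Extend $w$ by zero. By (2), $-\Delta w=\mathbf 1_\Omega-c\sigma$ in $\mathbb R^n$. Having compact support, $w$ is the Newtonian potential of this measure. Hence, off $\partial\Omega$,
$$\nabla w=N-c\,K*\sigma,\qquad K(x)=-\frac{x}{|S^{n-1}|\,|x|^n},$$
where $N=K*\mathbf 1_\Omega$ is bounded and continuous. For small $t>0$ we have $\nabla w(p-te)=0$. Subtracting this and rescaling, we get
$$\nabla w(p+te)=N(p+te)-N(p-te)-c\int_{\Sigma_t}L\,d\mathcal H^{n-1},\tag{7}$$
where $\Sigma_t=(\partial\Omega-p)/t$ and $L(z)=K(z+e)-K(z-e)$.

The Lipschitz condition gives two bounds, uniformly in $p$ and in small $t$. The surface $\Sigma_t$ stays at distance at least $1/C$ from $\pm e$, and $\mathcal H^{n-1}(\Sigma_t\cap B_r)\le Cr^{n-1}$ for all $r$. The first bound and the mean value theorem give $|L(z)|\le C(1+|z|)^{-n}$ on $\Sigma_t$. Summing over dyadic annuli, we see that the integral in (7) is uniformly bounded, and that the region $|z|>R$ contributes $O(1/R)$. Since $w$ is smooth inside $\Omega$, it follows that $\nabla w$ is bounded.

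For a.e. $p$, the function defining the graph is differentiable at the corresponding point, and this point is a Lebesgue point of its gradient. For such $p$, the surface measures of $\Sigma_t$ converge locally weakly to that of the hyperplane $\Pi=\nu(p)^\perp$. By the tail bound and the oddness of $K$, the integral in (7) tends to
$$\int_\Pi L=\lim_{R\to\infty}\int_{\Pi\cap B_R}2K(e-z)\,dz.$$
The normal component $2K(e-z)\cdot\nu(p)$ is the Poisson kernel of a half-space, so its integral is $1$. The tangential component is odd about the projection of $e$ onto $\Pi$. Recentring the disc at that point changes the integral by $O(1/R)$, so this component contributes $0$. The limit is therefore $\nu(p)$, and (7) proves the lemma. ∎

### 3.3. The same test function

Define $f$ as in Step 3. By Lemma 2, $f$ is bounded, and $f(p+te)\to c^2-\frac cn\,p\cdot\nu(p)$ for a.e. $p$ in each chart. With these boundary values, (5) and (6) remain true. We do not know that $f\in H^1(\Omega)$, so we translate it before using it in (2).

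Choose finitely many nonnegative $\eta_j\in C_c^\infty(\mathbb R^n)$ with sum $1$ near $\overline\Omega$. Each is supported either in a chart, whose upward vector we call $e_j$, or in $\Omega$, in which case we put $e_j=0$. For small $t>0$ let
$$f_j=f(\cdot+te_j),\qquad F=\sum_j\eta_jf_j\in C^\infty(\overline\Omega).$$
Since $w\in H_0^1(\Omega)$, equation (2) gives $\int_\Omega w\,\Delta F=c\int_{\partial\Omega}F-\int_\Omega F$. Expanding $\Delta F$ and integrating the cross terms by parts, we find
$$\sum_j\int_\Omega w\,\eta_j\,\Delta f_j=c\int_{\partial\Omega}F-\int_\Omega F+\sum_j\int_\Omega f_j\,\big(2\nabla w\cdot\nabla\eta_j+w\,\Delta\eta_j\big).$$

Let $t\downarrow0$ and apply dominated convergence on the right. The first two terms tend to $0$ by (6). The last sum tends to $0$ because $\sum_j\eta_j=1$. The integrands on the left are nonnegative, so Fatou's lemma gives $\int_\Omega w\,\Delta f=0$. As in Step 3, $\Omega$ is a ball. This proves Theorem 1 in full. ∎

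## 4. Supplement: the eigenvalue problem

The second problem in [8] is
$$\lambda_m=\min\Big\{E_m(v):v\in H^1(\Omega),\ \int_\Omega v^2=1\Big\}.\tag{8}$$
Concentration breaking for small $m$ is stated in [8, Theorem 1.7] for $C^1$ or convex domains, and in [9, Theorem 1.9] for Lipschitz domains.

The perturbation argument in [8], which originates in [1], assumes that a minimizer is positive at *every* boundary point. It therefore produces a zero, but does not by itself give a zero set of positive measure. Part (a) below is that argument with the regularity theory removed. Part (b) obtains positive measure from (4). Unlike Theorem 1, part (b) is not elementary: it quotes the following two results.

- **Free boundary regularity** [4, Theorem 1.1]. Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain and $B$ a unit ball centred on $\partial D$. Suppose $0\le U\in H^1_{\rm loc}(B)$ vanishes outside $D$ and satisfies $\Delta U=Q\,\mathcal H^{d-1}|_{\partial D}$ in $B$, with $Q$ smooth and positive. Then $\partial D\cap B$ is smooth.
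- **Serrin's semilinear theorem** [12], in a special case. A smooth bounded domain is a ball if its first Dirichlet eigenfunction has constant normal derivative.

Let $\mu_2$ be the first positive Neumann eigenvalue of $\Omega$ and $\lambda_D$ the first Dirichlet eigenvalue. We use the classical inequality $\mu_2<\lambda_D$.

**Proposition 3.** *Let $\Omega$ be a bounded connected Lipschitz domain.*

(a) *If $\lambda_m>\mu_2$, which holds for all small $m$, then every minimizer $u$ of (8) satisfies $\operatorname{ess\,inf}_{\partial\Omega}|u|=0$.*

(b) *For all sufficiently small $m$, every minimizer of (8) vanishes on a subset of $\partial\Omega$ of positive measure.*

*Proof.* We may take minimizers nonnegative. Let $u_k$ be minimizers for a sequence $m_k\to0$. Since $\lambda_{m_k}\le\lambda_D$, they are bounded in $H^1$ and $\int_{\partial\Omega}u_k\to0$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $\phi\in H_0^1(\Omega)$, and
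$$\lambda_D\le\int_\Omega|\nabla\phi|^2\le\liminf_k\lambda_{m_k}\le\lambda_D .$$
So $\phi$ is the positive first Dirichlet eigenfunction, and $\lambda_m\to\lambda_D>\mu_2$ as $m\to0$.

(a) By density, there is $\psi\in C^\infty(\overline\Omega)$ with $\int_\Omega\psi=0$ and $\int_\Omega|\nabla\psi|^2<\lambda_m\int_\Omega\psi^2$. Subtracting a constant does not decrease $\int_\Omega\psi^2$, so we may instead assume $\int_{\partial\Omega}\psi=0$.

Let $G(v)=E_m(v)-\lambda_m\int_\Omega v^2$, so that $G\ge0$ and $G(u)=0$. If $u$ were bounded away from zero on $\partial\Omega$, then for small $t\neq0$ we would have
$$G(u+t\psi)+G(u-t\psi)=2t^2\int_\Omega\big(|\nabla\psi|^2-\lambda_m\psi^2\big)<0,$$
a contradiction.

(b) If the claim fails, we can choose the $u_k$ above to be positive a.e. on $\partial\Omega$. By (4),
$$\int_\Omega\nabla u_k\cdot\nabla v+\frac1{m_k}\int_{\partial\Omega}u_k\int_{\partial\Omega}v=\lambda_{m_k}\int_\Omega u_kv\qquad\text{for all }v\in H^1(\Omega).\tag{9}$$
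Taking $v=1$ shows that $m_k^{-1}\int_{\partial\Omega}u_k\to\gamma:=\lambda_DP^{-1}\int_\Omega\phi>0$. Passing to the limit in (9) and extending $\phi$ by zero, we get $\Delta\phi+\lambda_D\phi=\gamma\sigma$ in $\mathbb R^n$.

The function $U(x,s)=\phi(x)e^{s\sqrt{\lambda_D}}$ therefore satisfies
$$\Delta U=\gamma e^{s\sqrt{\lambda_D}}\,\mathcal H^n|_{\partial\Omega\times\mathbb R}.$$
Apply the first quoted result to $D=\Omega\times(-2,2)$ at the points of $\partial\Omega\times\{0\}$. It shows that $\partial\Omega$ is smooth. By the second, $\Omega$ is a ball.

The average of $u_k$ over the rotations of this ball solves the same linear equation (9) and has positive constant trace. Testing that equation with the average itself shows that, after normalization, the average is a minimizer of (8). For large $k$ this contradicts (a). ∎

## References

1. D. Bucur, G. Buttazzo, C. Nitsch, *Symmetry breaking for a problem in optimal insulation*, J. Math. Pures Appl. 107 (2017), 451–463.
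2. D. Bucur, G. Buttazzo, C. Nitsch, *Two optimization problems in thermal insulation*, Notices Amer. Math. Soc. 64 (2017); arXiv:1708.08202.
3. F. Della Pietra, F. Oliva, *Optimal insulation and concentration breaking for nonlinear Robin boundary value problems*, arXiv:2607.02229.
4. J. Domingo-Pasarin, X. Ros-Oton, *Regularity of Lipschitz free boundaries for weak solutions of Alt-Caffarelli type problems*, arXiv:2601.20493.
5. H. Dong, Y. R.-Y. Zhang, *Serrin's overdetermined theorem within Lipschitz domains*, arXiv:2509.05155.
6. A. Figalli, Y. R.-Y. Zhang, *Serrin's overdetermined problem in rough domains*, arXiv:2407.02293.
7. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
8. Y. Huang, Q. Li, Q. Li, *Concentration breaking on two optimization problems*, arXiv:2303.07565. Theorem numbers refer to this version.
9. Y. Huang, Q. Li, Q. Li, R. Yao, *On Laplacian eigenvalue equation with constant Neumann boundary data*, arXiv:2211.15110.
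10. R. Magnanini, G. Poggesi, *Serrin's problem and Alexandrov's Soap Bubble Theorem: enhanced stability via integral identities*, arXiv:1708.07392.
11. L. E. Payne, P. W. Schaefer, *Duality theorems in some overdetermined boundary value problems*, Math. Methods Appl. Sci. 11 (1989), 805–819.
12. J. Serrin, *A symmetry problem in potential theory*, Arch. Rational Mech. Anal. 43 (1971), 304–318.
13. H. F. Weinberger, *Remark on the preceding paper of Serrin*, Arch. Rational Mech. Anal. 43 (1971), 319–320.
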